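\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that regular graphs can be distinguished\\ from lists of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwa\'sny and Stawiski proved that every connected locally finite regular graph of order at least $7$ has a distinguishing edge colouring from any lists of size two. We give a short, self-contained proof. The idea is to take a depth-first search tree and break its symmetries by reattaching its leaves.
\end{abstract}

\section{Introduction}

Graphs are simple and may be infinite. An edge colouring, not necessarily proper, is \emph{distinguishing} if no non-trivial automorphism preserves it. The least number of colours in such a colouring is the distinguishing index $D'(G)$ of Kalinowski and Pil\'sniak \cite{KP}. We write $D'_l(G)\le 2$ if a distinguishing colouring can be chosen from every assignment of $2$-element lists to the edges.

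\begin{thm}[Kwa\'sny and Stawiski \cite{KS}]\label{main}
If $G$ is a connected locally finite regular graph of order at least $7$, then $D'_l(G)\le 2$.
\end{thm}

\paragraph{Previous work.}
Pil\'sniak \cite{P} proved $D'(G)\le2$ for finite graphs of order at least $7$ with a Hamiltonian path. Lehner, Pil\'sniak and Stawiski \cite{LPS} proved $D'(G)\le 3$ for connected locally finite regular graphs other than $K_2$, and conjectured that two colours suffice apart from a few small graphs. Theorem~\ref{main} confirms this.

The only proof of Theorem~\ref{main} that we know of is the original one. It is an induction on the degree, whose base case rests on the separate paper \cite{KS2}. The induction step runs a five-phase procedure over the orbits of a decreasing chain of groups, with case analyses to control palettes and orbit sizes, and several rounds of recolouring. Recently Lei, Wang and Zhao \cite{LWZ} showed that the list and ordinary parameters agree for actions of compact groups. This removes the lists when $G$ is finite, but it does not supply the distinguishing $2$-colouring, and they quote Theorem~\ref{main} as a known result.

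\paragraph{What is new.}
We prove Theorem~\ref{main} in full by a direct construction. There is no induction on the degree and no tracking of orbits, and no result on distinguishing colourings is assumed. The construction also gives more information about the colouring. Call a spanning subgraph of $G$ \emph{distinguishing} if no non-trivial automorphism of $G$ maps it onto itself.

\begin{thm}\label{forest}
Every connected locally finite regular graph $G$ of order at least $7$ has a distinguishing spanning forest $F$. If $G$ has no Hamiltonian cycle, in particular if $G$ is infinite, then $F$ can be chosen with exactly one isolated vertex.
\end{thm}

Here is the idea. In a depth-first search tree of a $d$-regular graph, a non-root vertex has at most $d-1$ children, so $d-1$ labels suffice to tell siblings apart. All $d$ neighbours of a leaf are its ancestors, so a leaf can record its label by being reattached to one of them. We choose the labels so that those of the leaves determine all the others.

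Section~\ref{lists} deduces Theorem~\ref{main} from Theorem~\ref{forest}. Section~\ref{tools} proves three standard facts, and Section~\ref{construction} contains the new construction. The device of marking a root as the only vertex whose edges all have a given colour is taken from \cite{LPS}.

\section{Removing the lists}\label{lists}

Theorem~\ref{main} follows at once from Theorem~\ref{forest} and the next lemma. Its proof extends the minimisation trick used for complete graphs in \cite{KS}. The step involving the compact group $\Gamma$ is the two-colour case of \cite[Theorem~1.1]{LWZ}.

\begin{lem}\label{transfer}
Let $G$ be a connected locally finite graph with a distinguishing spanning subgraph $F$. If $G$ is infinite, assume that $F$ has exactly one isolated vertex $r$. Then $D'_l(G)\le2$.
\end{lem}

\begin{proof}
Only countably many colours occur, so we may assume that the list of each edge $e$ consists of positive integers $a(e)<b(e)$. We are free to replace $F$ by its image under an automorphism.

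If $G$ is finite, let $\Gamma=\Aut(G)$. If $G$ is infinite, first replace $F$ (and with it $r$) by an image that minimises $\sum_{e\ni r}a(e)$, and let $\Gamma$ be the stabiliser of $r$. Enumerate the edges as $e_1,e_2,\dots$, and for $g\in\Gamma$ put
\[
w_i(g)=\begin{cases} a(ge_i)&\text{if } e_i\notin F,\\ -b(ge_i)&\text{if } e_i\in F.\end{cases}
\]
As $G$ is connected and locally finite, $\Gamma$ is compact under pointwise convergence. Each $w_i$ is continuous, so minimising $w_1,w_2,\dots$ in turn gives nested non-empty closed sets. Hence some $g\in\Gamma$ makes the sequence $(w_i(g))_i$ lexicographically least. Replacing $F$ by $gF$ and each $e_i$ by $ge_i$, we may assume that $g=\mathrm{id}$.

Put $c(e)=b(e)$ for $e\in F$ and $c(e)=a(e)$ otherwise. Let $\varphi$ be an automorphism preserving $c$. If $G$ is infinite, then
\[
\sum_{e\ni\varphi r}c(e)=\sum_{e\ni r}a(e)\le\sum_{e\ni\varphi r}a(e),
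\]
so $\varphi r$ is isolated in $F$ and $\varphi r=r$. Thus $\varphi\in\Gamma$ in both cases. Since
\[
a(\varphi e_i)\le c(\varphi e_i)=c(e_i)\le b(\varphi e_i),
\]
we have $w_i(\varphi)\le w_i(\mathrm{id})$ for all $i$, with equality only if both or neither of $e_i$ and $\varphi e_i$ lie in $F$. By minimality, equality always holds. So $\varphi$ preserves $F$, and $\varphi=\mathrm{id}$.
\end{proof}

\section{Three standard facts}\label{tools}

The first is a special case of Pil\'sniak's argument \cite{P}. It is where the bound $7$ comes from.

\begin{lem}\label{ham}
A finite graph of order at least $7$ with a Hamiltonian cycle has a distinguishing spanning forest.
\end{lem}

\begin{proof}
If the graph is a cycle $x_0x_1x_2\cdots$, take the edges of the paths $x_0x_1$ and $x_2x_3x_4$. The only edge joining these paths is $x_1x_2$. So an automorphism preserving the forest fixes $x_1$ and $x_2$, and is trivial.

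Otherwise a chord $xy$ divides the Hamiltonian cycle into two arcs with $a$ and $b$ inner vertices, where $1\le a\le b$ and $a+b\ge5$. Take the chord and the two arcs with $y$ removed. They form a spanning tree with three legs from $x$, of lengths $1,a,b$. If $a=b$, delete the last edge of one long leg, leaving lengths $1,a-1,a$. If $a=1$, reattach the last vertex of the long leg to $y$, giving lengths $2,1,b-1$. In every case we have three legs of distinct positive lengths and at most one isolated vertex. This forest has no non-trivial automorphism.
\end{proof}

The second is the familiar use of paths of distinct lengths. A \emph{ray} is a one-way infinite path.

\begin{lem}\label{rays}
Let $G$ be connected and locally finite, let $U$ be the vertex set of a union of disjoint rays, let $r\notin U$ be a vertex, and let $F_0$ be a spanning forest of $G-U$. Then $U$ can be partitioned into finite paths, each with at least one edge, so that every automorphism of $G$ that fixes $r$ and preserves the union $F$ of $F_0$ and these paths fixes $U$ pointwise.
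\end{lem}

\begin{proof}
Enumerate $U$. Repeatedly take the ray containing the first uncovered vertex, and cover that vertex by an initial segment $Q$ of the uncovered part of the ray. Say $Q$ runs from $s$ to $t$. Make $Q$ so long that $\dist_G(r,t)>\dist_G(r,s)$ and that $Q$ has more vertices than
\begin{itemize}
\item every path chosen earlier, and
\item each of the finitely many finite components of $F_0$ that contain a vertex at distance $\dist_G(r,s)$ from $r$.
\end{itemize}
An automorphism as in the statement permutes the components of $F$ and preserves distances from $r$. So it maps each $Q$ to itself and cannot reverse it.
\end{proof}

In a rooted tree $T$, the \emph{depth} of a vertex is its distance from the root, a \emph{leaf} is a vertex without children, and $T_u$ is the subtree formed by $u$ and its descendants. Two vertices are \emph{comparable} if one is an ancestor of the other. A rooted spanning tree of a graph is \emph{normal} if the ends of every edge of the graph are comparable. In finite graphs these are the depth-first search trees. The third fact goes back to Jung \cite{J}.

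\begin{lem}\label{normal}
In a connected locally finite graph $G$, every finite path lies in a normal spanning tree rooted at the first vertex of the path.
\end{lem}

\begin{proof}
Starting with the path, we grow a finite rooted tree $S$ with this property: two vertices of $S$ are comparable whenever they are adjacent in $G$ or have neighbours in the same component of $G-S$. Fix an enumeration of $V(G)$. Let $w$ be the first vertex outside $S$, let $C$ be its component in $G-S$, and let $x$ be the deepest vertex of $S$ with a neighbour in $C$. Add to $S$ a path from $x$ through $C$ to $w$. The new vertices are comparable with each other and with all neighbours of $C$ in $S$, so the property persists. The union of these trees is as required.
\end{proof}

\section{Proof of Theorem \ref{forest}}\label{construction}

Let $G$ be $d$-regular, so $d\ge2$. By Lemma~\ref{ham} we may assume that $G$ has no Hamiltonian cycle.

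\subsection*{Step 1. The tree}

Let $U$ be a set of vertices in a rooted tree, each of which has a child in $U$. Choosing one such child for each vertex partitions $U$ into rays. So if $G$ has a rooted spanning tree without leaves, we are done by Lemma~\ref{rays}, with $r$ the root and $U=V(G)\setminus\{r\}$.

Otherwise, take a leaf of a normal spanning tree of $G$. All its neighbours are its ancestors, so the edge to the highest of them closes a cycle $Z$ containing the leaf and all its neighbours. As $Z$ is not Hamiltonian, some vertex of $Z$ has a neighbour outside $Z$. Hence we can write $Z=rv_1\cdots v_mr$, where all neighbours of $r$ lie on $Z$ but $v_m$ has a neighbour outside $Z$. In particular $d\ge3$, and $G-r$ is connected.

Let $T_0$ be a normal spanning tree of $G-r$ with root $v_1$ that contains the path $v_1\cdots v_m$. A neighbour of $v_m$ outside $Z$ must be a descendant of $v_m$, so no $v_i$ is a leaf. Let $U$ be the set of vertices $u$ for which $(T_0)_u$ contains no leaf. (It is empty if $G$ is finite.) As above, $U$ can be partitioned into rays. If $U=V(G)\setminus\{r\}$ we are again done by Lemma~\ref{rays}. Otherwise put
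\[
T=T_0-U,\qquad H=G-U-r,\qquad P=v_1\cdots v_k,
\]
where $k$ is the largest index such that $v_k$ lies in $T$ and is adjacent to $r$. Then:
\begin{itemize}
\item[(a)] $T$ is a normal spanning tree of $H$, and every subtree $T_u$ contains a leaf.
\item[(b)] No leaf lies on $P$. Every leaf has $d$ neighbours in $H$, all of them its ancestors.
\item[(c)] Every vertex has at most $d-1$ children, since it has a parent or is adjacent to $r$. If $k\ge2$, every vertex of $P$ has at most $d-2$ children outside $P$, since $rv_1\cdots v_kr$ is a cycle.
\end{itemize}
From now on, the words parent, child, leaf and depth always refer to $T$. Call the components of $H-P$ \emph{branches}. By normality, they are the subgraphs induced by the subtrees $T_u$ where $u\notin P$ has its parent on $P$.

\subsection*{Step 2. The labels}

For $u\in H-P$, let $\rho(u)$ be the distance in $T$ from $u$ to a nearest leaf in $T_u$. Let $\low(u)$ be the least depth of a vertex of $H$ with a neighbour in $T_u$. For a non-leaf $v\in H-P$, call its children with the lexicographically least pair $(\rho,\low)$ its \emph{leaders}. Every leader $u$ of $v$ has $\rho(u)=\rho(v)-1$.

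Suppose $v$ has $d-1$ leaders. They have the same value of $\low$, so one vertex $x$, equal to $v$ or an ancestor of $v$, is the highest neighbour of each of their subtrees. If $x\ne v$, then $x$ has $d-1$ neighbours in these subtrees, a child on the way to $v$, and a parent or the neighbour $r$. This exceeds its degree, so $x=v$. Since $v$ has no edges except those to its parent and its children, the edges to its children are all bridges of $H$. In this situation we \emph{mark} one of these bridges, and keep only the child at its end as a leader of $v$. Now every non-leaf of $H-P$ has at least one and at most $d-2$ leaders.

Working downwards, give each vertex $u\in H-P$ a label $\lambda(u)\in\{0,\dots,d-2\}$, computed modulo $d-1$:
\begin{itemize}
\item the children of $v_1$ outside $P$ get $1,2,3,\dots$;
\item for $2\le i\le k$, the children of $v_i$ outside $P$ get $0,1,2,\dots$;
\item the children of $v\notin P$ get $\lambda(v),\lambda(v)+1,\lambda(v)+2,\dots$, with the leaders first.
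\end{itemize}
By (c), siblings outside $P$ have distinct labels. The labels of the leaders of $v$ form a non-empty proper cyclic interval starting at $\lambda(v)$. Therefore
\begin{equation}\label{lead}
\text{the set of labels of the leaders of $v$ determines $\lambda(v)$.}
\end{equation}

\subsection*{Step 3. The forest}

For each leaf $\ell$, list its neighbours in order of decreasing depth as $a_0,a_1,\dots$, omitting its grandparent if that is a neighbour. Thus $a_0$ is its parent, and by (b) the list has at least $d-1$ entries. Replace the edge $\ell a_0$ of $T$ by $\ell a_{\lambda(\ell)}$, and call $\ell$ \emph{moved} if $\lambda(\ell)\ne0$. Leaves are only attached to non-leaves, so the result is a spanning tree $T'$ of $H$. It contains $P$ and, like every spanning tree, all bridges of $H$.

Let $F_0$ be $T'$ with the marked bridges deleted and $r$ added as an isolated vertex. No other vertex is isolated. Indeed, a vertex with a marked edge to a child keeps the edges to its other $d-2\ge1$ children. Any other vertex $u$ can lose only the edge to its parent. If it does, that edge is a bridge, so $u$ is not a leaf by (b), and the connected graph $T'$ has an edge from $u$ into $T_u-u$.

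Extend $F_0$ to a spanning forest $F$ of $G$ by Lemma~\ref{rays}. Its only isolated vertex is $r$.

\subsection*{Step 4. Reading the labels from the forest}

Let $\varphi\in\Aut(G)$ preserve $F$. It fixes $r$, so it fixes $U$ pointwise and preserves $H$. It preserves $T'$, which consists of the edges of $F$ in $H$ and the bridges of $H$. So it preserves the set of marked edges. It also preserves $P$, the smallest subtree of $T'$ containing all neighbours of $r$ in $H$. Hence it permutes the branches.

Let $h(x)$ be the distance from $v_1$ to $x$ in $T'$. This is the depth of $x$ unless $x$ is a moved leaf.

\begin{clm}
Let $C$ be a branch such that $h(\varphi x)-h(x)$ is constant on $C\cup N_H(C)$. Then, for all $x\in C$, the parent of $\varphi x$ is the image of the parent of $x$, and $\lambda(\varphi x)=\lambda(x)$.
\end{clm}

\begin{proof}
It suffices to recover the parents and labels in a branch from data that $\varphi$ preserves: the edges of $H$ meeting the branch, which of them are marked or lie in $T'$, and the values of $h$ at their ends up to an additive constant.

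A moved leaf $\ell$ with parent $p$ is attached above its grandparent, so $h(\ell)<h(p)$. On the other hand, suppose $x\notin P$ is not moved and has degree $1$ in $T'$. Then all its children are moved leaves. So its neighbours in $H$ are these children and some of its ancestors, and all of them have smaller $h$ than $x$. Therefore
\begin{quote}
$x\notin P$ is moved if and only if it has degree $1$ in $T'$ and has a neighbour in $H$ with larger $h$.
\end{quote}
The parent of a moved leaf is its neighbour in $H$ with the largest $h$. The parent of any other vertex is its neighbour in $T'$ with smaller $h$. This recovers the parents. Hence it recovers the leaves, the function $\rho$, the function $\low$ up to a constant, and so the leaders.

The label of a leaf is the position of its $T'$-neighbour in the list $a_0,a_1,\dots$. The remaining labels follow from \eqref{lead}, by induction on $\rho$.
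\end{proof}

\subsection*{Step 5. Conclusion}

Suppose $\varphi$ fixes $P$ pointwise. Then it preserves $h$, so the Claim applies to every branch. Since siblings outside $P$ have distinct labels, induction on the depth shows that $\varphi$ fixes $H$ pointwise. So $\varphi=\mathrm{id}$.

It remains to exclude the case that $k\ge2$ and $\varphi$ reverses $P$. For $k\ge2$, property (c) gives:
\begin{equation}\label{ends}
\text{no child of $v_1$ has label $0$, and no child of $v_2,\dots,v_k$ has label $d-2$.}
\end{equation}
As $v_k$ is not a leaf, it has a child $y$ with label $0$, and $v_ky\in T'$. Then $u=\varphi y$ is a $T'$-neighbour of $v_1$ outside $P$. So $u$ is a child of $v_1$ or a moved leaf.

If $u$ is a child of $v_1$, then $\varphi$ maps the branch on $T_y$ to the branch on $T_u$. The only neighbour of the latter in $H$ is $v_1$, so the only neighbour of the former is $v_k$. For $x\in T_y$ and for $x=v_k$ we therefore have
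\[
h(\varphi x)=\dist_{T'}(v_k,x)=h(x)-(k-1).
\]
The Claim gives $\lambda(u)=\lambda(y)=0$, contradicting \eqref{ends}.

If $u$ is a moved leaf, then $y$, like $u$, has degree $1$ in $T'$. So $y$ is a leaf, as otherwise it would have a child with label $0$, still attached to it. Hence all $d$ neighbours of $y$ lie on $P$, and the same holds for $u$. The parent of $u$ is then one of $v_2,\dots,v_k$. But $u$ is attached to $v_1$, the last of at least $d-1$ entries in its list. So $\lambda(u)=d-2$, again contradicting \eqref{ends}.

Thus $F$ is distinguishing. This proves Theorem~\ref{forest}, and with Lemma~\ref{transfer} it proves Theorem~\ref{main}. \qed

\section*{Appendix: infinite degree}

Kwa\'sny and Stawiski \cite{KS} also prove $D'_l(G)\le2$ for connected $\kappa$-regular graphs when $\kappa=\aleph_0$ or $\kappa=\aleph_\kappa$. This is independent of Theorem~\ref{main}. For completeness we give a condensed form of their argument, for which we claim no novelty.

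The \emph{palette} of a vertex records how many of its edges have each colour. Order the vertices in type $\kappa$, and at each vertex $v$ in turn colour all its uncoloured edges. If $v$ has $\mu<\kappa$ predecessors, then at most $\mu$ of its edges are already coloured and $\kappa$ lists remain. It suffices to show that more than $\mu$ palettes are attainable at $v$, for then all vertices can be given distinct palettes.

By the assumption on $\kappa$, there is a cardinal $\nu<\kappa$ such that the interval $(\mu,\nu]$ contains more than $\mu$ cardinals. If some colour lies in at least $\nu$ of the remaining lists, we can make its multiplicity at $v$ any of these cardinals. Otherwise every colour lies in fewer than $\nu$ of them. We can then greedily choose a set $A$ of $\kappa$ colours from these lists, none yet used at $v$ and no two in the same remaining list. Any member of $A$ can be made the only member of $A$ used at $v$, which gives $\kappa$ palettes.

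\end{document}
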